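# The Shape of the Betti Table of the Cubic Veronese Embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vanishing of the syzygies of the cubic Veronese embedding of $\mathbb P^{N-1}$ in characteristic zero. Its Betti table has about $N^3/6$ columns. We locate both ends of every row up to an error $O(N^2)$, which shows that the non-vanishing range of Ein, Erman and Lazarsfeld is asymptotically exact. We also prove that the rational homology of the $3$-uniform matching complex on $n$ points begins in degree $n/3-\Theta(n^{1/3})$.

## 1. Introduction

The syzygies of the quadratic Veronese embedding were computed by Józefiak, Pragacz and Weyman [JPW]. An equivalent result of Bouc [Bo] describes the rational homology of the complex of matchings in a complete graph. In degree three and higher, it is not even known which Betti numbers vanish. This question has been studied both through syzygies [Gr, OP, BCR, EL, Vu, BEGY] and through hypergraph matching complexes [BLVZ, At, SW].

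In this paper, we answer the question asymptotically in degree three. Let $V$ be a complex vector space of dimension $N$. Let $K^d_{p,m}(V)$ be the homology in the middle of the Koszul complex
$$
\Lambda^{p+1}(S^dV)\otimes S^{m-d}V\longrightarrow \Lambda^{p}(S^dV)\otimes S^{m}V\longrightarrow \Lambda^{p-1}(S^dV)\otimes S^{m+d}V .
$$
For $m=dq+b$, this is the Koszul cohomology group $K_{p,q}(\mathbb P^{N-1},\mathcal O(b);\mathcal O(d))$. So $m$ specifies a row of a Betti table and $p$ specifies a column. We drop the superscript when $d=3$. In that case the groups vanish unless $0\le m\le 2N$ and $0\le p\le D$, where $D=\binom{N+2}{3}-N$. Define
$$
t(2k)=\binom k3+k(k-1),\qquad t(2k+1)=t(2k)+\binom{k+1}{2},
$$
so that $t(m)=m^3/48+O(m^2)$. Ein, Erman and Lazarsfeld [EEL] proved that
$$
K_{p,m}(\mathbb C^N)\neq0\quad\text{whenever}\quad t(m)\le p\le D-t(2N-m). \tag{1}
$$
Their theorem holds for every $d$. It extends a range found by Ein and Lazarsfeld [EL] for $d$ large relative to the row, and conjectured there to be exact. Our first result says that (1) is exact up to lower order terms.

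**Theorem 1.1.** *Let $0\le m\le 2N$ and $\bar m=2N-m$. If $K_{p,m}(\mathbb C^N)\ne0$, then*
$$
\frac{m^3}{48}-\frac{mN}{4}\ \le\ p\ \le\ D-\left(\frac{\bar m^3}{48}-\frac{\bar mN}{4}\right).
$$

In particular, the support of the Betti table has a limit shape.

**Corollary 1.2.** *Let $N\to\infty$, $m/(2N)\to s$ and $p/D\to u$, where $0<s<1$. Then $K_{p,m}(\mathbb C^N)$ is eventually nonzero if*
$$
s^3<u<1-(1-s)^3,
$$
*and it is eventually zero if $u<s^3$ or $u>1-(1-s)^3$.*

The earlier vanishing theorems known to us give a lower bound on $p$ that is at most quadratic in $m$. They therefore exclude only a vanishing fraction of this table. Green's theorem [Gr] gives $p\ge m-2$, and a slight improvement appears in [BCR]. Garland's method [Ga] gives $p\ge m(m-1)/6$ (see Remark 3.4). Vu [Vu] proved property $N_6$ for cubic Veronese embeddings, as conjectured by Ottaviani and Paoletti [OP]. Park [Pa] found the order of vanishing when $N$ is fixed and $d\to\infty$. Oeding, Raicu and Sam [ORS] studied the corresponding problem for Segre embeddings.

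Our second theorem does not depend on the dimension.

**Theorem 1.3.**

1. *If $m\ge3$ and $K_{p,m}(V)\neq0$, then $p\ge m^3/66$.*
2. *For every $d\ge3$ there is $c_d>0$ such that $m\ge d$ and $K^d_{p,m}(V)\ne0$ imply $p\ge c_dm^3$.*

Let $M_n^d$ be the **hypergraph matching complex**, whose faces are the collections of pairwise disjoint $d$-subsets of $[n]=\{1,\dots,n\}$. The connectivity bound of Athanasiadis [At] shows that the homology of $M_n^3$ vanishes below degree about $n/4$. Over $\mathbb Q$, we find the order of the distance between the bottom of the homology and the top dimension.

**Corollary 1.4.** *Let $n=3p+m$ with $p\ge0$ and $m\ge1$. Then $\widetilde H_{p-1}(M_n^3;\mathbb Q)$ is zero if $m>(22n)^{1/3}$, and it is nonzero if $m\le(16n)^{1/3}-3$.*

The vanishing statements rest on a constraint on the Schur modules that can occur. The definitions are recalled in Section 2.

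**Theorem 1.5.** *Let $m\ge3$. If the Schur module $\mathbb S_\lambda V\neq 0$ occurs in $K_{p,m}(V)$, then*
$$
\binom m3\le m(\lambda_1-m)+2p .
$$

For ordinary chessboard and matching complexes, Friedman and Hanlon [FH] and Dong and Wachs [DW] diagonalized the Laplacian using contents of partitions. We do not diagonalize the Laplacian of $M_n^3$. Instead we bound it by a sum of transpositions between two complementary sets. Such a sum acts on each Littlewood–Richardson component by a difference of content sums, a technique that Nestoridi and Yan [NY] used for biased random transpositions. We then combine Theorem 1.5 with an induction that deletes the first row or the first column of $\lambda$.

We do not determine the exact ends of the rows, and we do not expect Theorem 1.3(2) to be sharp for $d\ge4$. The following exact form of Theorem 1.1 remains open. It would replace $22$ by $16$ in Corollary 1.4.

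**Conjecture 1.6.** *If $K_{p,m}(V)\ne0$, then $p\ge t(m)$.*

### 1.1. Structure of paper

Section 2 collects the background on partitions, representations, matching complexes and the Johnson scheme. In Section 3 we prove Theorem 1.5. In Section 4 we prove the lower bound of Theorem 1.1, as well as Theorem 1.3. In Section 5 we obtain the upper bound by duality and deduce the two corollaries. The polynomial calculations are in the appendix.

## 2. Preliminaries

Throughout, $d\ge3$. Homology groups with a negative index $p$ or $m$ are zero.

### 2.1. Combinatorial Terminology

We identify a partition $\lambda\vdash n$ with its Young diagram and write $\ell(\lambda)$ for its number of rows. The box in row $i$ and column $j$ has **content** $j-i$. Let $\operatorname{cont}(\lambda)$ be the sum of the contents of all the boxes. A skew diagram $\lambda/\mu$ is a **horizontal strip** if it has at most one box in each column.

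**Lemma 2.1.** *If $\lambda/\mu$ is a horizontal strip with $m$ boxes, then*
$$
\operatorname{cont}(\lambda)-\operatorname{cont}(\mu)-\binom m2\le m(\lambda_1-m).
$$

*Proof.* The boxes lie in distinct columns among the first $\lambda_1$, and a box in column $j$ has content at most $j-1$. Their contents therefore sum to at most $m\lambda_1-\binom{m+1}2$. Finally, $\binom{m+1}2+\binom m2=m^2$. ∎

### 2.2. Representation theory of $\mathfrak S_n$

Let $S^\lambda$ be the Specht module of shape $\lambda$. We need the following standard facts [Ma, DS].

**Proposition 2.2.** *Let $\lambda\vdash n$.*

1. *The sum of all transpositions acts on $S^\lambda$ as the scalar $\operatorname{cont}(\lambda)$.*
2. *(Pieri's rule.) The $\mathfrak S_m$-fixed subspace of $S^\lambda$ is isomorphic, as an $\mathfrak S_{n-m}$-module, to the sum of the $S^\mu$ for which $\lambda/\mu$ is a horizontal strip with $m$ boxes.*
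3. *If $J\subseteq[n]$ and $|J|=\ell(\lambda)$, then the restriction of $S^\lambda$ to $\mathfrak S_J$ contains the sign representation.*

For $U\subseteq[n]$, let
$$
\mathcal T_U=\sum_{a\notin U,\ b\in U}(a\,b)\in\mathbb C[\mathfrak S_n].
$$

**Lemma 2.3.** *Let $|U|=m$. Then $\mathcal T_U$ preserves the $\mathfrak S_U$-fixed subspace of $S^\lambda$, and its eigenvalues there are at most $m(\lambda_1-m)$.*

*Proof.* The element $\mathcal T_U$ commutes with $\mathfrak S_U$. It equals the sum of all transpositions, minus the sum of those in $\mathfrak S_{[n]\setminus U}$, minus the sum of those in $\mathfrak S_U$. On the summand $S^\mu$ of Proposition 2.2(2), it thus acts as $\operatorname{cont}(\lambda)-\operatorname{cont}(\mu)-\binom m2$. Now apply Lemma 2.1. ∎

### 2.3. Koszul homology and matching complexes

Write
$$
H^d_{p,m}=\widetilde H_{p-1}(M^d_{dp+m};\mathbb C).
$$
The faces that contribute to this group have $p$ blocks and leave $m$ points uncovered. The next statement is the usual dictionary between the two settings (compare [KRW]).

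**Proposition 2.4.** *Let $\lambda\vdash dp+m$ and $\ell(\lambda)\le\dim V$. The multiplicity of $\mathbb S_\lambda V$ in $K^d_{p,m}(V)$ equals the multiplicity of $S^\lambda$ in $H^d_{p,m}$.*

*Proof.* Put $n=dp+m$. The construction $V\mapsto K^d_{p,m}(V)$ is a polynomial functor of degree $n$. By Schur–Weyl duality [Ma, Chapter I, Appendix A], the first multiplicity is that of $S^\lambda$ in the weight $(1^n)$ part of $K^d_{p,m}(\mathbb C^n)$. In this weight, the Koszul complex is spanned by the elements $x_{T_1}\wedge\dots\wedge x_{T_p}\otimes x_U$, where $T_1,\dots,T_p,U$ partition $[n]$ and $x_T=\prod_{i\in T}x_i$. The differential is the simplicial boundary of $M_n^d$. ∎

We also use Artinian reduction, as in [EEL].

**Lemma 2.5.** *Let $x_1,\dots,x_N$ be a basis of $V$, let $k\le N$, and put $R=S(V)/(x_1^d,\dots,x_k^d)$. Then $K^d_{p,m}(V)$ is the homology of the Koszul complex $\Lambda(R_d)\otimes R$ at $\Lambda^p(R_d)\otimes R_m$. This identification preserves the degree in each variable.*

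*Proof.* The Koszul complex is the tensor product over $S(V)$ of one two-term complex for each monomial of degree $d$. The sequence $x_1^d,\dots,x_k^d$ is regular, so the product of its $k$ factors is quasi-isomorphic to $R$. The remaining factors are complexes of free modules, so tensoring with them preserves this quasi-isomorphism. ∎

### 2.4. The Johnson scheme

Let $m\ge d$, and consider functions on the $d$-subsets of a set of size $m+d$. The **Kneser operator** $A$ sums a function over the subsets disjoint from a given one. The **Johnson operator** $B$ sums it over the subsets that meet the given one in $d-1$ points.

**Proposition 2.6** ([GM, Chapter 6])**.** *The space of functions is an orthogonal sum $E_0\oplus\dots\oplus E_d$, where $E_0$ consists of the constants. On $E_j$, the operators $A$ and $B$ act as the scalars*
$$
(-1)^j\binom{m-j}{d-j}\qquad\text{and}\qquad (d-j)(m-j)-j,
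$$
*respectively.*

**Lemma 2.7.** *On the functions with sum zero, the following inequalities of quadratic forms hold.*

1. *If $d=3$, then $A\le B+2$.*
2. *For every $d\ge3$, we have $A\le m^{d-3}(B+d+1)$.*

*Proof.* For $d=3$, the eigenvalues are as follows.

| | $E_1$ | $E_2$ | $E_3$ |
|---|---|---|---|
| $A$ | $-\binom{m-1}2$ | $m-2$ | $-1$ |
| $B+2$ | $2m-1$ | $m-2$ | $-1$ |

This proves (1). In general, $B+d$ acts on $E_j$ as $(d-j)(m-j+1)\ge0$. The eigenvalue of $A$ is negative for odd $j$, and it is at most $1$ for $j=d$. For $2\le j<d$ it is at most $(m-j)^{d-j}\le m^{d-3}(m-j+1)$. This proves (2). ∎

## 3. Proof of Theorem 1.5

The proof has three steps. We first write down the equations satisfied by a harmonic chain. We then bound a sum of Johnson operators by Lemma 2.3. Finally, we compare the two using Lemma 2.7.

Fix $m\ge d$ and $n=dp+m$. Let $\Omega$ be the set of ordered tuples $F=(T_1,\dots,T_p)$ of pairwise disjoint $d$-subsets of $[n]$, and let $U(F)$ be the set of uncovered points. We give $\mathbb C^\Omega$ its standard inner product. Chains of $M_n^d$ of dimension $p-1$ are the alternating functions on $\Omega$. By the Hodge decomposition, $H^d_{p,m}$ is isomorphic as an $\mathfrak S_n$-module to the space of **harmonic** chains, that is, chains that are both cycles and cocycles.

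Write $F^{i\to T}$ for the tuple obtained from $F$ by replacing $T_i$ with $T$. Fixing all blocks except the $i$th gives an **$i$-fiber** of $\Omega$. It is a copy of the set of $d$-subsets of the $(m+d)$-set $T_i\cup U(F)$. Let $A_i$ and $B_i$ be the operators on $\mathbb C^\Omega$ that act as $A$ and $B$ on every $i$-fiber.

**Lemma 3.1.** *A harmonic chain $\psi$ has sum zero on every $i$-fiber, and*
$$
\binom md\psi=\sum_{i=1}^pA_i\psi .
$$

*Proof.* The first assertion is the cycle condition. For the second, let $T$ be a $d$-subset of $U(F)$. The coboundary of $\psi$ vanishes at $(T,T_1,\dots,T_p)$, so
$$
\psi(F)=\sum_{i=1}^p(-1)^{i-1}\psi(T,T_1,\dots,\widehat{T_i},\dots,T_p)=\sum_{i=1}^p\psi(F^{i\to T}).
$$
Now sum over the $\binom md$ choices of $T$. ∎

**Lemma 3.2.** *If $\psi$ lies in the $S^\lambda$-isotypic component of $\mathbb C^\Omega$, then*
$$
\sum_{i=1}^p\langle\psi,B_i\psi\rangle\le m(\lambda_1-m)\,\|\psi\|^2 .
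$$

*Proof.* The operator $B_i$ exchanges one point of $T_i$ with one uncovered point. Hence
$$
\sum_i(B_i\psi)(F)=\sum_{a\notin U(F),\ b\in U(F)}\psi\big((a\,b)F\big).
$$
Fix $F_0\in\Omega$, and put $U=U(F_0)$ and $\varphi(g)=\psi(gF_0)$. Since $\mathfrak S_n$ is transitive on $\Omega$, the map $\psi\mapsto\varphi$ is a scalar multiple of an isometry into $\mathbb C[\mathfrak S_n]$. At $F=gF_0$, the sum above becomes
$$
\sum_{a\notin U,\ b\in U}\varphi\big(g\,(a\,b)\big).
$$
Thus $\sum_iB_i$ corresponds to right translation by the self-adjoint element $\mathcal T_U$.

The function $\varphi$ is invariant under right translation by $\mathfrak S_U$. It lies in the $S^\lambda$-isotypic component for left translation. Since $S^\lambda$ is self-dual, this is also the $S^\lambda$-isotypic component for right translation. The bound now follows from Lemma 2.3. ∎

**Proposition 3.3.** *Suppose that $m\ge d$ and that $S^\lambda$ occurs in $H^d_{p,m}$. Then $p\ge1$, and*
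$$
\binom md\le m^{d-3}\big(m\lambda_1+(d+1)p\big). \tag{2}
$$
*If $d=3$, then*
$$
\binom m3\le m(\lambda_1-m)+2p. \tag{3}
$$

*Proof.* Choose a harmonic unit vector $\psi$ in the $S^\lambda$-isotypic component. Lemma 3.1 gives
$$
\binom md=\sum_{i=1}^p\langle\psi,A_i\psi\rangle,
$$
so $p\ge1$. Since $\psi$ has sum zero on every $i$-fiber, we may apply Lemma 2.7 on each fiber. For $d=3$, part (1) of that lemma and Lemma 3.2 give
$$
\binom m3\le\sum_{i=1}^p\langle\psi,(B_i+2)\psi\rangle\le m(\lambda_1-m)+2p .
$$
Using part (2) instead gives (2). ∎

*Proof of Theorem 1.5.* Combine (3) with Proposition 2.4. ∎

We will use (3) in the equivalent form
$$
\lambda_1\ge\frac{(m+1)(m+2)}6-\frac{2p}m. \tag{4}
$$

**Remark 3.4.** Garland's method amounts to using only the bound $A\le m-2$ on functions with sum zero. This gives $\binom m3\le p(m-2)$. The comparison with $B$ is more accurate because it holds with equality on both $E_2$ and $E_3$.

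## 4. Lower Bound

By (4), if $p$ is small then $\lambda$ has a long first row. Deleting the corresponding variable removes many wedge factors while lowering $m$ by at most two. We make this precise and then iterate.

### 4.1. Deleting a row

**Lemma 4.1.** *Let $V=\mathbb Cx\oplus V'$ have dimension $N$, and suppose that $\mathbb S_\lambda V\ne0$ occurs in $K^d_{p,m}(V)$. Then there are non-negative integers $c\le d-1$ and $i_1,\dots,i_{d-1}$ such that*
$$
\lambda_1=c+\sum_{e=1}^{d-1}e\,i_e,\qquad i_{d-1}\le N-1,\qquad K^d_{p-\sum_e i_e,\ m-c}(V')\ne0 .
$$

*Proof.* The highest weight of $\mathbb S_\lambda V$ shows that $K^d_{p,m}(V)$ is nonzero in $x$-degree $\lambda_1$. By Lemma 2.5, we may compute this group using $R=S(V)/(x^d)$. We have
$$
R_d=S^dV'\oplus W_1\oplus\dots\oplus W_{d-1},\qquad W_e=x^eS^{d-e}V'.
$$

Filter $\Lambda(R_d)\otimes R$ by the number of wedge factors divisible by $x$. The differential does not increase this number, and it preserves the total $x$-degree. On the associated graded complex, it removes only factors that lie in $S^dV'$. That complex is therefore the direct sum, over $0\le c\le d-1$ and $i_1,\dots,i_{d-1}\geq 0$, of the complexes
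$$
\Lambda^{i_1}W_1\otimes\dots\otimes\Lambda^{i_{d-1}}W_{d-1}\otimes\mathbb Cx^c\otimes\big[\Lambda(S^dV')\otimes S(V')\big],
$$
where the differential acts on the bracket alone.

The filtration is finite in each total degree. Hence one of these summands has nonzero homology in bidegree $(p,m)$ and in $x$-degree $\lambda_1$. This gives the first and third conclusions. The second holds because $\dim W_{d-1}=N-1$. ∎

### 4.2. Fixed dimension

**Proposition 4.2.** *If $\dim V\le N$ and $K_{p,m}(V)\neq0$, then*
$$
p\ge f(m):=\frac{m^3}{48}-\frac{mN}4 .
$$

*Proof.* Fix $N\ge1$ and induct on $\dim V$. Since $f(m)=m(m^2-12N)/48$, the function $f^+=\max\{f,0\}$ is nondecreasing on $m\ge0$ and vanishes for $m\le3$. If $V=0$, then $m=0$. So we may assume that $V\ne0$ and $m\ge4$.

Choose a constituent $\mathbb S_\lambda V$ of $K_{p,m}(V)$ and apply Lemma 4.1 with $d=3$. We obtain $c\le2$ and $i_2\le N-1$ with $\lambda_1=c+i_1+2i_2$. Therefore
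$$
i_1+i_2=\lambda_1-c-i_2\ge\lambda_1-N-1 .
$$
The induction hypothesis for $V'$ gives
$$
p-i_1-i_2\ge f^+(m-c)\ge f^+(m-2)\ge f(m-2).
$$
Adding these inequalities and using (4), we find
$$
\Big(1+\frac2m\Big)p\ \ge\ f(m-2)+\frac{(m+1)(m+2)}6-N-1 .
$$
By Lemma 6.1, the right side is at least $(1+2/m)f(m)$. ∎

This proves the lower bound of Theorem 1.1.

### 4.3. Deleting a column

The dimension entered Section 4.2 only through the bound on $i_2$. We control this number in a different way by deleting the first column of $\lambda$.

**Lemma 4.3.** *Suppose that $m\geq 1$ and that $S^\lambda$ occurs in $H^d_{p,m}$. Put $\ell=\ell(\lambda)$. Then*
$$
H^d_{p-\ell,\,m}\neq0\qquad\text{or}\qquad H^d_{p-\ell+1,\,m-1}\ne0 .
$$

*Proof.* Let $n=dp+m$, choose $J\subseteq[n]$ of size $\ell$, and let
$$
\varepsilon=\frac1{\ell!}\sum_{g\in\mathfrak S_J}\operatorname{sgn}(g)\,g .
$$
By Proposition 2.2(3), we have $\varepsilon H^d_{p,m}\ne0$.

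Filter the augmented chain complex of $M_n^d$ by the number of blocks that meet $J$. This filtration is $\mathfrak S_J$-stable. The associated graded complex is a direct sum of complexes $C(G)$, indexed by the matchings $G$ all of whose blocks meet $J$. Here $C(G)$ is the augmented chain complex, shifted by $|G|$, of the matching complex on the set $X(G)$ of points lying neither in $J$ nor in a block of $G$.

Applying the idempotent $\varepsilon$ is exact. Hence, for some $G$, the homology of $C(G)$ at the faces with $p$ blocks in total is not annihilated by $\varepsilon$.

Suppose that two points $a,b\in J$ lie in the same block of $G$, or are both uncovered by $G$. Then $(a\,b)$ acts as the identity on $C(G)$. Since $\varepsilon=-\varepsilon\,(a\,b)$, it follows that $\varepsilon$ annihilates $C(G)$. So each block of our $G$ contains exactly one point of $J$, and at most one point of $J$ is uncovered. There are two cases.

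* If $|G|=\ell$, then $|X(G)|=d(p-\ell)+m$, and $H^d_{p-\ell,m}\neq0$.
* If $|G|=\ell-1$, then $|X(G)|=d(p-\ell+1)+m-1$, and $H^d_{p-\ell+1,m-1}\ne0$. ∎

### 4.4. Arbitrary dimension

Define
$$
\tau_d(m)=\min\{p: H^d_{p,m}\neq0\},
$$
with $\min\emptyset=\infty$. By Proposition 2.4, this is also the least $p$ for which $K^d_{p,m}(V)\ne0$ for some $V$. By Proposition 3.3, we have $\tau_d(m)\ge1$ for $m\ge d$.

**Lemma 4.4.** *Let $m\ge1$ and $p=\tau_d(m)<\infty$. If $S^\lambda$ occurs in $H^d_{p,m}$, then*
$$
\ell(\lambda)-1\le\tau_d(m)-\tau_d(m-1).
$$
*In particular, $\tau_d$ is nondecreasing.*

*Proof.* Since $\ell(\lambda)\ge1$, the first alternative of Lemma 4.3 contradicts the minimality of $p$. The second alternative is the claim. ∎

*Proof of Theorem 1.3(1).* Write $\tau=\tau_3$ and $g(m)=m^3/66$. We show by induction that $\tau(m)\ge g(m)$ for $m\ge3$. For $m=3,4$, this holds because $g(m)<1$.

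Let $m\ge5$. We may assume that $p=\tau(m)$ is finite. Choose a constituent $S^\lambda$ of $H^3_{p,m}$, and apply Lemma 4.1 in dimension $N=\ell(\lambda)$. Together with Lemma 4.4, it gives $\lambda_1=c+i_1+2i_2$, where $c\le2$ and
$$
i_1+i_2\le\tau(m)-\tau(m-2),\qquad i_2\le\ell(\lambda)-1\le\tau(m)-\tau(m-1).
$$
Therefore
$$
\lambda_1\le2+2\tau(m)-\tau(m-1)-\tau(m-2).
$$
Comparing this with (4) and using the induction hypothesis, we obtain
$$
\Big(2+\frac2m\Big)\tau(m)\ \ge\ g(m-1)+g(m-2)+\frac{m^2+3m-10}6 .
$$
By Lemma 6.2, the right side is at least $(2+2/m)g(m)$. ∎

### 4.5. Higher degree

*Proof of Theorem 1.3(2).* Choose $m_0\ge2d$ with $m_0^2\ge2d^{d+1}$. Then choose $\kappa>0$ such that
$$
\kappa m_0^3\le1\qquad\text{and}\qquad(3d^2+d+1)\kappa<\frac1{2d^d}.
$$
We claim that $\tau_d(m)\ge\kappa m^3$ for all $m\ge d$. This holds for $m\le m_0$, because $\tau_d(m)\ge1$.

Suppose that $m>m_0$ is the least failure, and put $p=\tau_d(m)$. Then $p<\kappa m^3$ and
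$$
p-\tau_d(m-d+1)<\kappa\big(m^3-(m-d+1)^3\big)\le3d\kappa m^2 .
$$
Let $S^\lambda$ occur in $H^d_{p,m}$. Lemma 4.1 and the monotonicity of $\tau_d$ give
$$
\lambda_1\le(d-1)\big(1+p-\tau_d(m-d+1)\big)\le d+3d^2\kappa m^2 .
$$
Since $\binom md\ge(m/d)^d$, inequality (2) now yields
$$
\frac{m^3}{d^d}\le m\lambda_1+(d+1)p\le dm+(3d^2+d+1)\kappa m^3<\frac{m^3}{d^d}.
$$
This is a contradiction, so we may take $c_d=\kappa$. ∎

## 5. Upper Bound

In this section $d=3$ and $R=\mathbb C[x_1,\dots,x_N]/(x_1^3,\dots,x_N^3)$. The algebra $R$ is Gorenstein, its socle is spanned by $x_1^2\cdots x_N^2$, and $\dim R_3=D$.

### 5.1. Duality

*Proof of Theorem 1.1.* The lower bound is Proposition 4.2. For the upper bound, consider the perfect pairings
$$
R_m\times R_{2N-m}\to R_{2N},\qquad \Lambda^pR_3\times\Lambda^{D-p}R_3\to\Lambda^DR_3 .
$$
Under their tensor product, the Koszul differential is its own transpose up to sign. Lemma 2.5 therefore gives an isomorphism of vector spaces
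$$
K_{p,m}(\mathbb C^N)^*\cong K_{D-p,\,2N-m}(\mathbb C^N).
$$
Applying Proposition 4.2 to the right side gives the upper bound. ∎

### 5.2. Non-vanishing

For completeness, we recall the proof of (1) from [EEL]. Write $m=2k+r$ with $r\in\{0,1\}$, and let
$$
h=x_1^2\cdots x_k^2\,x_{k+1}^r,\qquad h'=x_1^2\cdots x_N^2/h .
$$
Exactly $t(m)$ cubic monomials divide $h$. A nonzero cubic monomial of $R$ fails to annihilate $h$ precisely when it divides $h'$, and there are $t(2N-m)$ of these. Since $\gcd(h,h')$ has degree at most one, every cubic divisor of $h$ annihilates $h$.

So for $p$ in the range (1), we can choose distinct nonzero cubic monomials $w_1,\dots,w_p$ that annihilate $h$ and include all its cubic divisors. The element
$$
z=w_1\wedge\dots\wedge w_p\otimes h
$$
is a cycle. If $z$ appeared in the boundary of a monomial basis element, that element would be $\pm\,w\wedge w_1\wedge\dots\wedge w_p\otimes h/w$ for a cubic divisor $w$ of $h$. But $w$ is one of the $w_i$, so this wedge product is zero. Hence $z$ is not a boundary, which proves (1).

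### 5.3. Proofs of the corollaries

*Proof of Corollary 1.2.* We have $D\sim N^3/6$. After division by $D$, the lower endpoints in (1) and in Theorem 1.1 both tend to $s^3$. The upper endpoints both tend to $1-(1-s)^3$. ∎

*Proof of Corollary 1.4.* We may work over $\mathbb C$. If $m>(22n)^{1/3}$, then $m\ge3$, because $n\ge m\ge1$. Also $p\le n/3<m^3/66$. So $H^3_{p,m}=0$ by Theorem 1.3(1) and Proposition 2.4.

If $m\le(16n)^{1/3}-3$, then Lemma 6.3 gives $3t(m)+m\le n$, that is, $p\ge t(m)$. The $N-1$ monomials $x_1^2x_j$ with $j>1$ annihilate the monomial $h$ of Section 5.2. Hence $D-t(2N-m)\ge N-1$, and $p$ lies in the range (1) for large $N$. By Proposition 2.4, we conclude that $H^3_{p,m}\ne0$. ∎

## 6. Appendix

### 6.1. Calculations for the lower bound

**Lemma 6.1.** *Let $f(m)=m^3/48-mN/4$. For $m\ge2$,*
$$
\Big(1+\frac2m\Big)f(m)-f(m-2)\le\frac{(m+1)(m+2)}6-N-1 .
$$

*Proof.* The left side equals $\frac{m^2}6-\frac m4+\frac16-N$. The right side exceeds it by $\frac{3m}4-\frac56>0$. ∎

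**Lemma 6.2.** *Let $g(m)=m^3/66$. For $m\ge3$,*
$$
\Big(2+\frac2m\Big)g(m)-g(m-1)-g(m-2)\le\frac{m^2+3m-10}6 .
$$

*Proof.* The left side equals $(11m^2-15m+9)/66$. The right side exceeds it by $(48m-119)/66>0$. ∎

### 6.2. Calculations for the non-vanishing range

**Lemma 6.3.** *For $m\ge1$, we have $3t(m)+m\le(m+3)^3/16$.*

*Proof.* Expanding the definition gives
$$
48\,t(m)=\begin{cases}m^3+6m^2-16m&\text{if $m$ is even,}\\ m^3+9m^2-25m+15&\text{if $m$ is odd.}\end{cases}
$$
In both cases $48\,t(m)\le m^3+9m^2$. Hence $48\,t(m)+16m\le(m+3)^3$. ∎

## References

[At] C. A. Athanasiadis, *Decompositions and connectivity of matching and chessboard complexes*, Discrete Comput. Geom. 31 (2004).

[BCR] W. Bruns, A. Conca and T. Römer, *Koszul homology and syzygies of Veronese subalgebras*, Math. Ann. 351 (2011).

[BEGY] J. Bruce, D. Erman, S. Goldstein and J. Yang, *Conjectures and computations about Veronese syzygies*, Exp. Math. 29 (2020).

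[BLVZ] A. Björner, L. Lovász, S. Vrećica and R. Živaljević, *Chessboard complexes and matching complexes*, J. London Math. Soc. 49 (1994).

[Bo] S. Bouc, *Homologie de certains ensembles de 2-sous-groupes des groupes symétriques*, J. Algebra 150 (1992).

[DS] P. Diaconis and M. Shahshahani, *Generating a random permutation with random transpositions*, Z. Wahrsch. Verw. Gebiete 57 (1981).

[DW] X. Dong and M. L. Wachs, *Combinatorial Laplacian of the matching complex*, Electron. J. Combin. 9 (2002).

[EEL] L. Ein, D. Erman and R. Lazarsfeld, *A quick proof of nonvanishing for asymptotic syzygies*, Algebr. Geom. 3 (2016).

[EL] L. Ein and R. Lazarsfeld, *Asymptotic syzygies of algebraic varieties*, Invent. Math. 190 (2012).

[FH] J. Friedman and P. Hanlon, *On the Betti numbers of chessboard complexes*, J. Algebraic Combin. 8 (1998).

[Ga] H. Garland, *$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups*, Ann. of Math. 97 (1973).

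[GM] C. Godsil and K. Meagher, *Erdős–Ko–Rado Theorems: Algebraic Approaches*, Cambridge University Press, 2016.

[Gr] M. Green, *Koszul cohomology and the geometry of projective varieties II*, J. Differential Geom. 20 (1984).

[JPW] T. Józefiak, P. Pragacz and J. Weyman, *Resolutions of determinantal varieties and tensor complexes associated with symmetric and antisymmetric matrices*, Astérisque 87–88 (1981).

[KRW] D. B. Karaguezian, V. Reiner and M. L. Wachs, *Matching complexes, bounded degree graph complexes, and weight spaces of $GL_n$-complexes*, J. Algebra 239 (2001).

[Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[NY] E. Nestoridi and A. Yan, *Cutoff for the biased random transposition shuffle*, arXiv preprint (2024).

[OP] G. Ottaviani and R. Paoletti, *Syzygies of Veronese embeddings*, Compositio Math. 125 (2001).

[ORS] L. Oeding, C. Raicu and S. V. Sam, *On the (non-)vanishing of syzygies of Segre embeddings*, Algebr. Geom. 6 (2019).

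[Pa] J. Park, *Asymptotic vanishing of syzygies of algebraic varieties*, Comm. Amer. Math. Soc. 2 (2022).

[SW] J. Shareshian and M. L. Wachs, *Top homology of hypergraph matching complexes, $p$-cycle complexes and Quillen complexes of symmetric groups*, J. Algebra 322 (2009).

[Vu] T. Vu, *$N_6$ property for third Veronese embeddings*, Proc. Amer. Math. Soc. 143 (2015).
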